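# Completeness of the bushes of nonlinear normal modes in molecules with pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bush theory assigns to each subgroup of a molecule's symmetry group a set of modes in which vibrational energy stays trapped at any amplitude. We prove the converse. For any number of atoms and any number of chemical species, in dimension at most three, every affine subspace of the configuration space that is invariant for all pair potentials is a bush. In dimension four and higher this is false. For non-collinear molecules of identical atoms, invariance under a single Morse potential, on an arbitrarily small piece of the subspace, is already enough. Consequently no secondary mode can be removed from a bush, and the known table of bushes of the Lennard-Jones square molecule contains all its flat invariant manifolds. We also list all Rosenberg modes of non-collinear Morse clusters.

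## 1. Introduction

Chechin and Ryabov [1], following [2], construct invariant manifolds of a molecule from the subgroups of its symmetry group. These manifolds, the bushes of nonlinear normal modes, do not depend on the interatomic forces. The construction gives a sufficient condition for invariance. It does not say whether some other set of modes can also trap energy, or whether a bush can be cut down to a smaller invariant set with the same symmetry. The same holds for the treatments of the octahedral molecule [3] and of the Fermi–Pasta–Ulam chain [4].

The closest converse known to us is due to Antoneli and Stewart [5]. For a finite group, a subspace invariant under *all* equivariant vector fields is a fixed-point space. They also show that this fails for networks with a restricted form of coupling. Pair forces are such a restricted class, and the symmetry group of a free molecule is infinite, so their theorem does not apply here.

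For points confined to a sphere, Leech [6] classified the configurations in three dimensions that are in equilibrium under every force law. All of them are explained by symmetry, which is not so in high dimensions [7]. We need a result of this kind for subspaces of any dimension, with no confining sphere. Leech's theorem is the only classification that we use.

Two further ideas are borrowed. Writing the forces as a matrix that acts on the atom labels, and comparing it with the Gram matrix, follows Albouy and Chenciner [8]. The alternative "an atom defines a local frame, or the configuration is on Leech's list" was used by Dym, Amir, Dang and Morris [9] for a different problem. Our Lemma 6 is close to their partly computer-assisted analysis of coloured balanced sets.

The remaining sections are:

2. Invariant manifolds and bushes
3. Consequences for molecular vibrations
4. Some mathematics: splitting into shells
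5. Reconstruction of the symmetry group
6. Morse, Lennard-Jones and short-range potentials
7. Conclusion

## 2. Invariant manifolds and bushes

Consider $N\ge2$ atoms in $\mathbb R^d$. Atoms of one species have equal masses, and we normalize $\sum m_i=1$. The energy is $\sum_{i<j}\varphi_{ij}(r_{ij})$, where $r_{ij}=|x_i-x_j|$ and the smooth function $\varphi_{ij}$ depends only on the two species. We work in the space $X$ of configurations with $\sum m_ix_i=0$, with scalar product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$.

For symmetric weights $F_{ij}$ put

$$(\Delta_Fx)_i=\sum_j m_jF_{ij}(x_i-x_j).\tag{1}$$

Newton's equations are $\ddot x=-\Delta_Fx$ with $F_{ij}=\varphi_{ij}'(r_{ij})/(m_im_jr_{ij})$. The operator $\Delta_F$ is self-adjoint, and

$$\langle\Delta_Fx,x\rangle=\sum_{i<j}m_im_jF_{ij}|x_i-x_j|^2.\tag{2}$$

A *symmetry* is a pair $(\sigma,R)$, where $R\in O(d)$ and $\sigma$ permutes the atoms within each species. The *bush* of a group $H$ of symmetries is

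$$B[H]=\{x\in X:\ x_{\sigma(i)}=Rx_i\ \text{ for all } i \text{ and all }(\sigma,R)\in H\}.$$

A set of modes, added to a reference configuration, spans an affine subspace $M=x^0+M_0$ of $X$. Let $U$ be a nonempty relatively open set of collision-free configurations in $M$. We call $M$ *invariant on $U$* if the acceleration lies in $M_0$ at every point of $U$. Every bush with a collision-free configuration has this property [1, 2].

**Theorem 1.** *Let $d\le3$. If $M$ is invariant on $U$ for all pair potentials, then $M$ is a bush. For each $d\ge4$ this statement is false.*

**Theorem 2.** *Let $d\le3$ and let the atoms be identical. Suppose that $\dim M\ge1$ and that $M$ is invariant on $U$ for one potential $\varphi$. Then $M$ is a bush in each of the following cases.*

*(a) $\varphi$ is a Morse potential, and $M$ contains a non-collinear configuration.*

*(b) $\varphi$ is a Lennard-Jones potential, $M$ contains a non-collinear configuration, and no three distinct functions among the $r_{ij}^2$ are proportional on $M$.*

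*(c) $\varphi'\not\equiv0$ decays faster than every power of $r$, $M$ is a linear subspace, and $U$ consists of all its collision-free configurations.*

The last condition in (b) holds whenever $M$ contains a collision-free configuration with only two interatomic distances. Case (c) includes the Yukawa potential and the Lennard-Jones potential with a smooth cutoff.

Some hypothesis on $\varphi$ is necessary. For $\varphi=r^2$ every linear subspace is invariant, and higher even powers also admit invariant lines that are not forced by symmetry [10].

## 3. Consequences for molecular vibrations

### 3.1 Selection rules

Let $v$ be a root mode at the configuration $x^0$, and let $H$ be the group of all symmetries that fix both. Suppose that $M$ satisfies the hypotheses of Theorem 1 or 2 and contains $x^0$ and $x^0+v$. Then $M=B[H']$ with $H'\subset H$, so $M\supset B[H]$. Thus **every such invariant subspace containing the root mode contains all the secondary modes allowed by symmetry**.

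### 5Placeholder

### 3.2 The square molecule

Take the plane square molecule of [1] with Lennard-Jones or Morse forces. A square has only two interatomic distances. By Theorem 2, any affine subspace of positive dimension that is invariant near the square is $B[H]$ with $H\subset C_{4v}$.

Up to orientation, these are the eight entries of Table 1 in [1]. That table is therefore complete among all flat invariant manifolds through the square. The same argument applies to the octahedral molecule of [3].

### 3.3 Rosenberg modes

A Rosenberg mode [11] is a nonconstant solution $x(t)=x^0+s(t)v$. Its line is invariant on a segment. Theorem 2(a) and Section 5.4 give the following list.

**Corollary.** *In a Morse cluster of identical atoms in space, a Rosenberg mode with non-collinear $x^0$ is the breathing mode of a regular polygon, a Platonic solid, a cuboctahedron or an icosidodecahedron, with or without a central atom.*

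### 3.4 Four dimensions

Identify $\mathbb R^4$ with the quaternions. Let $t_1,\dots,t_4$ be unit imaginary quaternions forming a regular tetrahedron. For four identical atoms put

$$M=\{(t_1q,\ t_2q,\ t_3q,\ t_4q):\ q\in\mathbb R^4\}.$$

All six distances are equal on $M$. The acceleration is therefore a multiple of $x$, and $M$ is invariant for every potential. The motions in $M$ are homographic motions of the kind studied in [8].

If $(\sigma,R)$ fixes $M$ pointwise, then $R$ is left multiplication by a unit quaternion $p$ with $pt_i=t_{\sigma(i)}$. All the $pt_i$ are imaginary, so $p=\pm1$. A tetrahedron has no centre of symmetry, so $p=1$. Hence $M$ has trivial symmetry, although $\dim M=4<12=\dim X$.

For $d>4$, any bush containing $M$ contains all centred configurations in $\mathbb R^4$. This proves the last sentence of Theorem 1.

## 4. Some mathematics: splitting into shells

In this section $d$ is arbitrary.

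### 4.1 Closed subspaces

Put $q_{ij}(x)=|x_i-x_j|^2$. Two pairs of atoms belong to the same *class* if they involve the same two species and their functions $q_{ij}$ coincide on $M$. Weights $F$ are *admissible* if they are constant on each class. We write $\Delta_c$ when $F$ is the indicator of the class $c$.

**Lemma 1.** *If $\Delta_cM\subset M_0$ for every class $c$, then $M$ is a linear subspace preserved by all admissible $\Delta_F$. The hypothesis holds under the assumptions of Theorem 1.*

*Proof.* The sum of the $\Delta_c$ is the identity on $X$, so $M\subset M_0$, and the first statement follows.

At a generic $x\in U$, different classes with the same species have different distances. We can therefore choose potentials for which the weights at $x$ are the indicator of any given class. Thus $\Delta_cx\in M_0$ on a dense subset of $U$, and hence on $M$. ∎

Call a linear subspace $L$ *closed* if it contains a collision-free configuration and is preserved by its admissible operators. Sections 4 and 5 prove the following statement, which completes Theorem 1.

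**Theorem 3.** *For $d\le3$, every closed subspace is a bush.*

Let $E$ be the space of real functions on the atoms with mean zero, so that $X=E\otimes\mathbb R^d$. Means and scalar products are weighted by the masses, and $P$ denotes subtraction of the mean.

For a set $S$ of atoms, $P_S$ is the orthogonal projection onto the functions in $E$ supported on $S$. If $F$ is the indicator of the pairs inside $S$, then $\Delta_F=m(S)P_S$, where $m(S)$ is the mass of $S$.

For a function $h$ on the atoms, define $D(h)f=P(hf)$ on $E$. Then

$$[D(h),D(h')]f=\langle h,f\rangle Ph'-\langle h',f\rangle Ph.\tag{3}$$

**Lemma 2.** *Let $E'\subset E$ be invariant under $D(h)$ and $D(h')$, and suppose that these operators do not commute on $E'$. If $h$ takes $k$ values, then $E'$ contains the vectors $D(h)^nPh$, $0\le n\le k-2$. They form a basis of the mean-zero functions of $h$.*

*Proof.* A nonzero skew operator has rank at least two, so (3) gives $Ph\in E'$. The vector $D(h)^nPh$ is $P$ applied to a monic polynomial of degree $n+1$ in $h$. ∎

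### 4.2 Pair forces distinguish individual atoms

The forces involve only differences $x_i-x_j$. The main step is to extract from them an operation that depends on the distances of single atoms from the centre of mass.

**Lemma 3.** *Let $L$ be closed, $u\in L$ and $h_i=|u_i|^2$. Then $D(h)L\subset L$.*

*Proof.* **1. The quartic identity.** Let $\mathcal A$ be the algebra of operators on $E$ generated by the admissible $\Delta_F$. It contains the identity, is closed under adjoints, and preserves $L$. A kernel $K$ acts by $(Kf)_i=\sum_jm_jK(i,j)f_j$.

Choose an orthonormal basis $u^k$ of $L$ and put $G(i,j)=\sum_ku^k_i\cdot u^k_j$. Let $b\in\mathcal A$ be self-adjoint, with matrix $(b_{kl})$ on $L$. Then $bG$ has the kernel

$$K(i,j)=\sum_{k,l}b_{kl}\,u^k_i\cdot u^l_j .$$

This kernel is symmetric, so $G$ commutes with $\mathcal A$. Put $\rho_b(i)=K(i,i)$.

The weights $F_{ij}=K(i,i)+K(j,j)-2K(i,j)$ are determined by the form $q_{ij}$, so they are admissible. Expanding (1) gives $\Delta_F=D(\rho_b)+2bG+\operatorname{tr}(bG)$. Therefore

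$$T_b:=D(\rho_b)+2bG\in\mathcal A.\tag{4}$$

The function $h$ is one of the $\rho_b$. Indeed, by (2), each $q_{ij}$ is the quadratic form on $L$ of a self-adjoint element of $\mathcal A$. The same is then true of

$$Q_i(y)=|y_i|^2=\sum_jm_jq_{ij}(y)-\langle y,y\rangle .$$

We have $\rho_b(i)=\operatorname{tr}_L(bQ_i)$. So it suffices to take for $b|_L$ the orthogonal projection, in the trace scalar product, of $u\langle u,\cdot\rangle$ onto the self-adjoint elements of $\mathcal A|_L$.

By (4), it remains to prove that $GL\subset L$. Let $z\in\mathcal A$ be the projection onto an isotypic component of the $\mathcal A$-module $E$. The coordinates of the elements of $zL$ lie in the range $W$ of $zG$. It is therefore enough to show that $zG$ has at most one nonzero eigenvalue.

Suppose instead that it has eigenvalues $0<\gamma_1<\dots<\gamma_r$ with $r\ge2$ and eigenspaces $W_1,\dots,W_r$. The algebra $z\mathcal A$ acts faithfully on each $W_s$. Let $\mathcal S$ be the space of its self-adjoint elements. For $b\in\mathcal S$,

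$$D(\rho_b)=zT_b-2\gamma_sb\quad\text{on }W_s.\tag{5}$$

**2. The algebra $z\mathcal A$ consists of scalars.** If $zT_b=2\gamma_1b$, then (5) gives

$$0\le\sum_im_i\rho_b(i)^2=\operatorname{tr}\big(D(\rho_b)\,bG\big)=\sum_s2\gamma_s(\gamma_1-\gamma_s)\operatorname{tr}(b^2|_{W_s}),$$

which forces $b=0$. So $b\mapsto zT_b-2\gamma_1b$ is a bijection of $\mathcal S$. In other words, every element of $\mathcal S$ acts on $W_1$ as some $D(\rho_b)$.

Assume that $\mathcal S$ is not commutative. Choose $b,b'\in\mathcal S$ such that $D(\rho_b)$ and $D(\rho_{b'})$ do not commute on $W_1$. After a small change of $b$, every $\rho_{b''}$ with $b''\in\mathcal S$ is a function of $\rho_b$. Let $\rho_b$ take $k$ values. By Lemma 2, the powers $0,\dots,k-2$ of $zT_b-2\gamma_1b$ are linearly independent elements of $\mathcal S$.

The map $b''\mapsto P\rho_{b''}$ is injective on $\mathcal S$. Indeed, if $\rho_{b''}$ is constant, then (5) with $s=1,2$ gives $\gamma_1b''=\gamma_2b''$. Hence $\dim\mathcal S\le k-1$. So the powers above span $\mathcal S$, and $\mathcal S$ is commutative, a contradiction.

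Thus $z\mathcal A$ is generated by commuting self-adjoint operators. Since the component is isotypic, $z\mathcal A=\mathbb Rz$.

**3. An auxiliary configuration.** Every admissible $\Delta_F$ now acts on $W$ as a scalar $\lambda_F$. Take an orthonormal basis of $W$ consisting of eigenvectors of $G$, and multiply each vector by the square root of its eigenvalue. Use these functions as the coordinates of points $x_i\in\mathbb R^{\dim W}$.

Then $x_i\cdot x_j=(zG)(i,j)$. The points are not collinear, but some of them may coincide. Put $\rho_i=|x_i|^2$ and $\delta_{ij}=|x_i-x_j|$. Every function of $\delta_{ij}$ is an admissible weight. By (2), $\lambda_F>0$ whenever $F\ge0$ is positive on some pair with $x_i\ne x_j$.

Call the set of atoms at one point a *block*. We claim that all blocks off the origin have the same mass $\mu$.

First, $x$ is not constant on every species. Otherwise, let $F$ be the indicator of the pairs between two species located at different points. Then $x=\Delta_Fx/\lambda_F$ vanishes outside these two species, and since its mean is zero it is collinear.

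So $x$ is nonconstant on some species $S$. The indicator of the pairs inside $S$ shows that $x$ vanishes outside $S$. This proves the claim when all blocks off the origin are single atoms.

Otherwise, let $B_0$ be a block off the origin with at least two atoms, and put $\mu=m(B_0)$. The indicator of $\delta_{ij}=0$ gives the operator $\sum_Bm(B)P_B$. Its spectral projection $b=\sum_{m(B)=\mu}P_B$ belongs to $\mathcal A$ and annihilates $W$.

The function $\rho_b(i)=\sum_k|(bu^k)_i|^2$ vanishes outside the blocks of mass $\mu$. It is positive somewhere on $B_0$, because $L$ contains a collision-free configuration. By (4), $D(\rho_b)$ is a scalar $\theta$ on $W$, so the vector $(\rho_b(i)-\theta)x_i$ does not depend on $i$. This vector is zero, since $x$ is not collinear. Hence $\rho_b=\theta>0$ at all atoms off the origin, which proves the claim.

**4. The contradiction.** Let $T_z$ act on $W$ as the scalar $\tau$, and let $\Lambda$ be the diagonal matrix of the eigenvalues of $G$ on $W$. Equation (4) becomes

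$$(\rho_i+2\Lambda-\tau)x_i=w,\qquad w=\sum_jm_j\rho_jx_j.\tag{6}$$

*Suppose that $w\ne0$.* By (6), some coordinate $f$ of $x$ is a nowhere vanishing function of $\rho_i$. Since $f$ has mean zero, $\rho$ is not constant. The symmetry of $\Lambda$ gives $(\rho_i-\rho_j)\,x_i\cdot x_j=w\cdot(x_j-x_i)$. Therefore

$$(\rho_i-\rho_j)\,\delta_{ij}^2=\eta_i-\eta_j,\qquad \eta_i=\rho_i^2+2w\cdot x_i.$$

Thus $\eta$ is a function of $\rho$. When $\rho_i\ne\rho_j$, the number $\delta_{ij}^2>0$ is the slope of the corresponding chord of its graph.

Let $\delta>0$ be any distance that occurs, and let $F$ be its indicator. Then $\Delta_Ff=\lambda_Ff$ vanishes nowhere. So every atom has a neighbour at distance $\delta$ with a different value of $\rho$.

Apply this to an atom with the least $\rho$. Every chord from the leftmost point of the graph has a slope that is an average of consecutive slopes, with positive weight on the first one. Taking $\delta$ maximal shows that the first slope is $\delta_{\max}^2$. Taking $\delta$ minimal shows that it is $\delta_{\min}^2$.

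Hence the blocks are the vertices of a regular simplex. None is at the origin, so their masses are equal and $\rho$ is constant. This is a contradiction.

*Suppose that $w=0$.* By (6), the atoms off the origin form $r$ groups in mutually orthogonal subspaces. Group $s$ lies on the sphere of squared radius $\varrho_s=\tau-2\gamma_s$. It has mean zero, and so contains at least two blocks. Let $m^{(s)}$ be its mass.

Take $F_{ij}=\delta_{ij}^{-2}$, with $F_{ij}=0$ inside blocks. Apply (2) to the coordinates of $x$ that lie in $W_s$, and divide by their squared norm $m^{(s)}\varrho_s$. For any block $B_s$ of group $s$ this gives

$$\lambda_F=\frac{m^{(s)}-\mu}{2\varrho_s}+\sum_{j\notin\text{group }s}\frac{m_j}{\varrho_s+\rho_j}=\sum_{j\notin B_s}\frac{m_j}{\varrho_s+\rho_j}.$$

Compare $s=1$ with $s=2$. The block $B_2$ contributes $\mu/(\varrho_1+\varrho_2)$ to the first sum, and $B_1$ contributes the same amount to the second. Every other atom contributes strictly less to the first sum, because $\varrho_1>\varrho_2$. Such atoms exist, so the two values of $\lambda_F$ differ. This contradiction proves the lemma. ∎

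### 4.3 Shells

Put two atoms in the same *shell* if they have the same species and the same form $Q_i$ on $L$. Let $S_1,\dots,S_k$ be the shells.

**Lemma 4.** *There is a subspace $V\subset\mathbb R^d$, with $V=0$ if $k=1$, that has the following property. Let $Y$ be the sum of $L$ and the uniform translations by vectors of $V$. Then $Y=\bigoplus_aY_a$, where the elements of $Y_a$ are supported on $S_a$. For $u\in Y_a$, the length $|u_i|$ is the same for all $i\in S_a$.*

*Proof.* Let $\mathcal D$ be the span of the indicators of the species and the functions $i\mapsto|u_i|^2$, $u\in L$. For a species $S$ with complement $S'$,

$$D(1_S)=P_S+m(S')(1-P_S-P_{S'})\in\mathcal A.$$

Together with Lemma 3, this gives $D(h)L\subset L$ for all $h\in\mathcal D$.

Choose $h\in\mathcal D$ with distinct values $h_a$ on the shells. Let $C\subset E$ consist of the functions that are constant on each shell. The operator $D(h)$ equals $h_a$ on the range of $P_{S_a}$, and it preserves $C$.

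An eigenvector $f\in C$ satisfies $(h-\theta)f=\text{const}$. The constant is nonzero, since $f$ cannot be supported on one shell. So $f$ is proportional to $1/(h-\theta)$. The eigenvalues on $C$ are therefore simple and differ from the $h_a$. Consequently

$$L=\bigoplus_aL_a\oplus L_C,\qquad L_a=P_{S_a}L,\qquad L_C\subset C\otimes\mathbb R^d.$$

We claim that $L_C=C\otimes V$ for some $V$. This is clear for $k\le2$, so let $k\ge3$.

If $\dim\mathcal D\ge3$, choose $h'\in\mathcal D$ with $Ph$ and $Ph'$ independent. The commutator (3) is nonzero on $C$. Lemma 2, applied to an invariant subspace or to its orthogonal complement, shows that $C$ is irreducible. The algebra generated on $C$ also contains the rank-one eigenprojections of $D(h)$. It is therefore all of $\operatorname{End}C$, and the claim follows.

The case $\dim\mathcal D=2$ cannot occur. In that case every nonconstant element of $\mathcal D$ takes $k\ge3$ values. So there is only one species. Also every $L_a$ is zero, since a nonzero $u\in L_a$ would give a two-valued function $|u_i|^2$. The shells are then single atoms, and $L$ contains some $f\otimes v\ne0$ with $f=1/(h-\theta)$ injective. The two extreme atoms of this collinear configuration form a class $c$ by themselves. Then $u=\Delta_c(f\otimes v)\in L$ gives a two-valued function $|u_i|^2$, a contradiction.

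Now put $Y_a=L_a\oplus(1_{S_a}\otimes V)$. For $u\in L_a$ and $v\in V$, the vector $u+P1_{S_a}\otimes v$ lies in $L$. Its value at $i\in S_a$ is $u_i+(1-m(S_a))v$, and the length of this vector is independent of $i$ by the definition of a shell. This proves the last assertion. ∎

## 5. Reconstruction of the symmetry group

### 5.1 Relative positions of atoms

Give $Y_a$ the norm $|u|=|u_i|$, $i\in S_a$. Each atom $i\in S_a$ then defines an isometric embedding

$$g_i:Y_a\to\mathbb R^d,\qquad g_iu=u_i.$$

Different atoms of one shell give different embeddings, because $L$ contains a collision-free configuration. For the same reason, at most one atom has $Y_a=0$. We call it the *central atom*.

For distinct atoms $i\in S_a$ and $j\in S_b$, define their *relative position* $t_{ij}$ to be $g_i^Tg_j$ if $a\ne b$, and the symmetric part of $g_i^Tg_j$ if $a=b$. Fix $b$, and let $N_t(i)$ be the set of atoms $j\in S_b$, $j\ne i$, with $t_{ij}=t$.

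**Lemma 5.** *The number $n=|N_t(i)|$ is the same for all $i\in S_a$, and*

$$\sum_{j\in N_t(i)}g_j=n\,g_it.\tag{7}$$

*Proof.* Write $u^a$ for the component of $u\in Y$ in $Y_a$. We have

$$q_{ij}(u)=|u^a|^2+|u^b|^2-2\,u^a\cdot t_{ij}u^b .$$

This form is nonzero on $Y_e$ exactly when $e\in\{a,b\}$ and $Y_e\ne0$. So the pairs with given $(a,b,t)$ form a class, with one possible exception. The pairs joining the central atom to $S_a$ may share a class $c$ with some pairs inside $S_a$.

If there is a central atom, the component of $\Delta_cu$ at that atom must vanish, where $c$ is the class joining it to $S_a$. This gives $\sum_{i\in S_a}g_i=0$, which is (7) for the central atom. The pairs joining it to $S_a$ then contribute a multiple of $u^a$, so they may be separated from the rest of the class.

Thus, in every case, the operator $\Delta$ of the pairs with given $(a,b,t)$ preserves $Y$. For $i\in S_a$ this means that

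$$\sum_{j\in N_t(i)}(g_iu^a-g_ju^b)=g_iZu,$$

where $Z:Y\to Y_a$ does not depend on $i$.

Let $a\ne b$ and $Y_a\ne0$. Taking $u^b=0$ shows that $n$ is constant. Taking $u^a=0$ shows that $\sum g_j$ has its range in that of $g_i$, which gives (7).

Let $a=b$. Then $Z$ is self-adjoint on $Y_a$, and $Z=n-\sum g_i^Tg_j$. Hence $Z=n(1-t)$. Since $t\ne1$, the number $n$ is constant, and (7) follows. ∎

From now on take $d=3$. Let $H$ consist of all $R\in O(3)$ that permute the set $\{g_i:i\in S_a\}$ for every $a$, together with the induced permutations of the atoms. This group fixes $Y$ pointwise. We shall prove two statements:

- **(T)** $H$ is transitive on each shell.
- **(S)** The stabilizer of atom $i$ fixes only the vectors in the range of $g_i$.

These imply Theorem 3. By (S), a fixed configuration has $x_i=g_iu^a$ for some $u^a$. By (T), the same $u^a$ serves for the whole shell. So the fixed space is $Y$, and $B[H]=Y\cap X=L$.

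For $d<3$, embed $\mathbb R^d$ in $\mathbb R^3$. The group $H$ preserves the span of all atomic positions in $Y$. Restrict $H$ to this span, and extend its elements by $\pm1$ on the orthogonal complement in $\mathbb R^d$. The fixed space is again $Y$.

### 5.2 Some shell has dimension at least two

Suppose that $\dim Y_a\ge2$. We first prove:

$(*)$ *If $R\in O(3)$ and $Rg_i=g_{i'}$ for some $i,i'\in S_a$, then $R\in H$.*

For $j\ne i$, the embedding $Rg_j$ has relative position $t=t_{ij}$ with respect to $g_{i'}$. By Lemma 5, $N_t(i')$ is nonempty. So it suffices to prove the following: whenever $N_t(i)\ne\emptyset$, *every* isometric embedding $g:Y_b\to\mathbb R^3$ in position $t$ with respect to $g_i$ is one of the $g_j$, $j\in N_t(i)$. There are four cases.

1. *$\dim Y_a=3$ and $b\ne a$.* The only possibility is $g=g_it$.

2. *$\dim Y_a=3$ and $b=a$.* Here $g=g_i(t+K)$ with $K$ skew and $K^2=t^2-1$. This determines the $3\times3$ matrix $K$ up to sign. By (7), both signs occur.

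3. *$\dim Y_a=2$ and $b\ne a$.* Let $\nu$ be a unit normal to the range of $g_i$. Then $g=g_it+\nu\beta^T$ with $\beta\beta^T=1-t^Tt$. Again (7) forces both signs of $\beta$ to occur.

4. *$\dim Y_a=2$ and $b=a$.* Let $J$ be the rotation by a right angle. Then
$$g=g_i(t+\kappa J)+\nu\beta^T,\qquad \beta\beta^T=1-(t+\kappa J)^T(t+\kappa J).$$
So $t+\kappa J$ has operator norm $1$. If $t=s+t_0$ with $s$ scalar and $t_0$ traceless, this norm is $\sqrt{s^2+\kappa^2}+\|t_0\|$. Thus $t$ determines $\kappa$ up to sign, and $(t,\kappa)$ determines $\beta$ up to sign.

   By (7), the values of $\kappa$ that occur sum to zero, and so do the values of $\beta$. If $\kappa=0$, or if $t+\kappa J$ is orthogonal, there are at most two solutions and all occur.

   Otherwise there are four solutions. Either all of them occur, or exactly two, of the form $(\kappa,\beta)$ and $(-\kappa,-\beta)$. In the latter case the formula for $\beta\beta^T$ gives $tJ=Jt$. Then $t$ is scalar, so $\beta\beta^T$ is scalar and $\beta=0$, a contradiction.

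This proves $(*)$. It gives (T) for $S_a$. It also gives (S) for $S_a$, since for $\dim Y_a=2$ the reflection in the range of $g_i$ belongs to $H$.

Now let $j,j'\in S_b$ with $b\ne a$, and let $i\in S_a$. By Lemma 5 there is $i'\in S_a$ with $t_{j'i'}=t_{ji}$. For any such $i'$, the pairs $(g_j,g_i)$ and $(g_{j'},g_{i'})$ have the same Gram matrix. Some $R\in O(3)$ therefore carries one pair to the other, and $R\in H$ by $(*)$. This proves (T). Taking $j'=j$ shows that the stabilizer of $j$ is transitive on each $N_t(j)\subset S_a$.

Let $v$ be fixed by this stabilizer and orthogonal to the range of $g_j$. Then $g_i^Tv$ is constant on each $N_t(j)$, and by (7) its sum there is zero. So $v$ is orthogonal to the range of every $g_i$, $i\in S_a$.

If $v\ne0$, these ranges all equal $v^\perp$. The reflection in $v^\perp$ then lies in $H$ by $(*)$, fixes $g_j$, and reverses $v$. This is impossible, so (S) holds.

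### 5.3 All shells have dimension at most one

Apart from a central atom, the $g_i$ may now be regarded as unit vectors. By Lemma 5 with $t=1$, the sets of vectors of two shells are equal or disjoint. Regard the distinct sets as the colours of a finite set $\Gamma$ on the sphere. Lemma 5 says:

- **(R)** The number of points of a given colour at a given angle from $p\in\Gamma$ depends only on the colour of $p$.
- **(B)** The sum of these points is a multiple of $p$.

**Lemma 6.** *Under (R) and (B), the group of colour-preserving isometries is transitive on each colour, and it contains a nontrivial rotation about each point of $\Gamma$.*

*Proof.* Ignoring colours, $\Gamma$ is balanced in the sense of Leech. By his theorem [6] (see also [7, 9]), it is one of the following:

1. one point, or two antipodal points;
2. a regular polygon on a great circle, with or without the pair of poles;
3. a tetrahedron, alone or with the octahedron of its edge midpoints;
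4. a union of some of the octahedron, cube and cuboctahedron given by the vertices, face centres and edge midpoints of one octahedron;
5. a union of some of the icosahedron, dodecahedron and icosidodecahedron, placed in the same way.

Case 1 is immediate. In the other cases call the named sets *parts*. A square with its poles counts as an octahedron.

*No colour meets two parts.* In case 2, a pole has $n\ne2,4$ points at a right angle from it, where $n$ is the number of vertices of the polygon. A vertex has $2$ or $4$. In cases 3–5, count the neighbours of a point at the smallest angle occurring in $\Gamma$. For two parts, the counts are the orders of the two kinds of rotation axes of the underlying solid, and these differ. For three parts, the counts are $0$, $2$ and $3$. Now apply (R).

*Colourings of one part.* Apply (B) to the nearest neighbours of a point within its part.

In the tetrahedron, cube, dodecahedron and icosahedron, these neighbours form a regular triangle or pentagon. No proper nonempty subset satisfies (B), so they share a colour. Hence these parts have one colour, except that the cube may split into two tetrahedra.

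In the remaining parts the neighbours form one or two opposite pairs, and (B) forces opposite neighbours to share a colour. So a polygon has one colour or two alternating colours. In an octahedron, antipodal vertices share a colour.

In the cuboctahedron and icosidodecahedron, it follows that all triangular faces carry the same multiset of three colours. So do any three consecutive vertices of a square or pentagonal face. The colours around such a face have period $3$ and also period $4$ or $5$, so they are constant. These two parts therefore have one colour.

*Compatibility of parts.* Apply (B) at a point of one part to its nearest points in another. This shows that the two poles share a colour, that an octahedron accompanied by another part has one colour, and that a cube accompanied by a cuboctahedron has one colour.

Each remaining colouring is the orbit partition of one of the groups $D_{nh}$, $T_d$, $O_h$, $I_h$, with every point on a rotation axis. ∎

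Lemma 6 gives (T) and (S) for the non-central atoms. Suppose that there is a central atom and that $v$ is fixed by $H$. On any other shell, (S) and (T) give $v=sg_i$ with the same $s$ for all $i$. Since $\sum g_i=0$, we get $v=0$. This completes the proofs of Theorems 3 and 1.

### 5.4 One-dimensional bushes

If $\dim L=1$, then $\sum_a\dim Y_a=1+\dim V$.

If $V\ne0$, there are at least two shells, each of dimension at least $\dim V$. This forces exactly two shells with $L_a=0$, that is, a diatomic molecule.

If $V=0$, there is one shell of dimension one and possibly a central atom. Then $\Gamma$ has one colour, so by the proof of Lemma 6 it is an antipodal pair or a single part. This gives the list in Section 3.3.

## 6. Morse, Lennard-Jones and short-range potentials

We now prove Theorem 2. For identical atoms the acceleration is $-\sum_cf(r_c)\Delta_cx$, where $f(r)=N^2\varphi'(r)/r$. Take any linear functional vanishing on $M_0$, and let $\ell_c(x)$ be its value on $\Delta_cx$. Invariance gives

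$$\sum_cf(r_c(x))\,\ell_c(x)=0\qquad(x\in U).\tag{8}$$

By Lemma 1 and Theorem 3, it suffices to show that every $\ell_c$ vanishes on $M$.

### 6.1 Rapidly decaying forces

In case (c), take a generic $x\in U$. Then $\sum_cf(sr_c)\ell_c(x)=0$ for all $s>0$, and the $r_c$ are distinct.

Suppose that some coefficient is nonzero, and solve for the term with the least $r_c$ among those with nonzero coefficients. For $\Phi(r)=\sup_{r'\ge r}|f(r')|$ we obtain $\Phi(r)\le C\Phi(\kappa r)$, with constants $C$ and $\kappa>1$. Hence $\Phi(r)\le C^n\Phi(\kappa^nr)$, which tends to zero as $n\to\infty$. So $f\equiv0$, a contradiction. This proves (c).

### 6.2 Passage from affine to linear subspaces

Call a class *wide* if the vectors $x_i-x_j$, $x\in M$, span at least a plane.

**Lemma 7.** *Suppose that $\dim M\ge1$, that $M$ contains a non-collinear configuration, and that $\Delta_cM\subset M_0$ for every wide class. Then $M$ is linear.*

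*Proof.* Let $y$ be the point of $M$ nearest to the origin, and suppose that $y\ne0$. For each wide class, $\langle\Delta_cy,y\rangle=0$. By (2), a pair with $y_i\ne y_j$ is not wide. For such a pair, $x_i-x_j$ is parallel to $y_i-y_j$ for all $x\in M$.

These pairs form a connected graph. If $y$ were collinear, every $x\in M$ would be collinear too. So some three atoms form a nondegenerate triangle in $y$.

In any $x\in M$ these three atoms form a triangle with parallel sides, so $x_i=\alpha y_i+v$ for them. Each other atom is located by its directions from two of the three, and obeys the same formula. Thus $x=\alpha y$. Since $\langle x,y\rangle=\langle y,y\rangle$, we get $\alpha=1$. So $M$ is a point, a contradiction. ∎

Restrict (8) to a generic line $x(t)$ in $M$ that meets $U$. Functions $q_c=r_c^2$ that are distinct, non-proportional or nonconstant on $M$ remain so on the line. For a wide class, $q_c(t)$ has two non-real roots. For any other class it is the square of an affine function. Two nonconstant $q_c(t)$ with a common root are proportional.

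### 6.3 The Morse potential

Here $f(r)=(\alpha e^{-ar}-\beta e^{-2ar})/r$ with $\alpha,\beta,a>0$. Continue (8) analytically around a non-real root of some $q_c(t)$. This reverses the sign of $r_c$ exactly for the classes with that root. Write these distances as $r_c=\lambda_cr(t)$, with distinct $\lambda_c>0$. Subtracting the two identities gives

$$\sum_c\lambda_c^{-1}\big(\alpha\cosh(a\lambda_cr)-\beta\cosh(2a\lambda_cr)\big)\,\ell_c(t)=0.$$

By analyticity this holds for all real $t$. As $t\to\infty$, the largest $\lambda_c$ with $\ell_c\not\equiv0$ would dominate. So $\ell_c=0$ for every wide class, and $M$ is linear by Lemma 7.

For $x\in U$, equation (8) now holds at $sx$ for $s$ near $1$. By analyticity it holds for all $s>0$. The argument of Section 6.1 then proves (a).

### 6.4 The Lennard-Jones potential

Here $f=\alpha q^{-4}-\beta q^{-7}$ with $q=r^2$. Collect the nonconstant classes that are proportional to one another, and write $q_c=\lambda_cq(t)$. Their contribution to (8) is

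$$q^{-7}\Big(\alpha q^3\sum_c\lambda_c^{-4}\ell_c-\beta\sum_c\lambda_c^{-7}\ell_c\Big).$$

No other term has a pole at a root of $q$. The bracket has degree at most $7$ and must be divisible by $q^7$, so it vanishes. Comparing degrees gives

$$\sum_c\lambda_c^{-4}\ell_c=\sum_c\lambda_c^{-7}\ell_c=0.$$

By hypothesis there are at most two classes in the sum, so each $\ell_c$ is zero.

All wide classes are nonconstant, so Lemma 7 shows that $M$ is linear. On a linear $M$ every class is nonconstant. This proves (b). ∎

## 7. Conclusion

Bush theory derives invariant manifolds from symmetry. We have shown that, in dimension at most three, it finds every flat invariant manifold that is independent of the pair interactions, and that this bound on the dimension is sharp. For non-collinear clusters of identical atoms, one Morse potential already excludes all others. A subspace found to be invariant in that simple model is therefore invariant for every energy with the same symmetries, including many-body energies.

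The theorems concern affine subspaces for finite molecules. They make no claim about curved invariant manifolds, individual trajectories, stability or infinite crystals. For the single untruncated Lennard-Jones potential, subspaces with three proportional distance functions are not covered. The one-dimensional case of that problem asks for the configurations that are central for two power laws at once, and we leave it open.

## References

[1] G. Chechin, D. Ryabov, Properties of large-amplitudes vibrations in dynamical systems with discrete symmetry. Geometrical aspects, arXiv:2005.13343.

[2] G. M. Chechin, V. P. Sakhnenko, Interactions between normal modes in nonlinear dynamical systems with discrete symmetry. Exact results, Physica D 117 (1998) 43.

[3] G. M. Chechin, A. V. Gnezdilov, M. Yu. Zekhtser, Existence and stability of bushes of vibrational modes for octahedral mechanical systems with Lennard-Jones potential, Int. J. Non-Linear Mech. 38 (2003) 1451.

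[4] B. Rink, Symmetric invariant manifolds in the Fermi–Pasta–Ulam lattice, Physica D 175 (2003) 31.

[5] F. Antoneli, I. Stewart, Symmetry and synchrony in coupled cell networks 1: fixed-point spaces, Int. J. Bifurcation Chaos 16 (2006) 559.

[6] J. Leech, Equilibrium of sets of particles on a sphere, Math. Gazette 41 (1957) 81.

[7] H. Cohn, N. D. Elkies, A. Kumar, A. Schürmann, Point configurations that are asymmetric yet balanced, Proc. Amer. Math. Soc. 138 (2010) 2863.

[8] A. Albouy, A. Chenciner, Le problème des n corps et les distances mutuelles, Invent. Math. 131 (1998) 151.

[9] N. Dym, T. Amir, G. C. Dang, C. Morris, A complete geometric message-passing architecture for point clouds, arXiv:2611.26384.

[10] P. Nurowski, Continuous families of central configurations for even-power homogeneous potentials, arXiv:2610.04136.

[11] R. M. Rosenberg, The normal modes of nonlinear n-degree-of-freedom systems, J. Appl. Mech. 29 (1962) 7.
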